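\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp blow-up conditions and smoothness of the singularity position in vector nonlinear Schr\"odinger-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localised modes of defocusing Schr\"odinger-type systems can be found by scanning the positions $X^\pm$ of the singularities of the stationary Cauchy problem. Alfimov et al.\ based this method on a sufficient condition for blow-up, and asked when $X^\pm$ are continuous and differentiable. Under a weaker hypothesis on the nonlinearity, we obtain the optimal blow-up condition and the optimal bound on the distance to the singularity, and prove that $X^\pm$ are continuous. Our main result concerns gradient nonlinearities with any number of components and smooth coefficients. Where finite, $X^\pm$ are of class $C^s$ for all $s<\theta=2/(\sqrt{1+4\Lambda}-3)$, where $\Lambda$ is an eigenvalue determined by the cubic terms alone. This exponent is exact whenever $\theta<2$. In particular, $X^\pm$ are continuously differentiable if and only if $\Lambda<6$. For two coupled Gross--Pitaevskii equations this means $0<\beta_{12}<3\min(\beta_{11},\beta_{22})$. For the $\mathcal{PT}$-symmetric Gross--Pitaevskii and Lugiato--Lefever equations, $X^\pm$ are infinitely smooth and have no critical points.
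\end{abstract}

\maketitle

\section{Introduction}

This paper determines when a solution of a stationary defocusing Schr\"odinger-type system is forced to blow up, and how smoothly the position of the singularity depends on the initial data. Three models motivate these questions.

1. Stationary states of a repulsive condensate with gain and loss obey the \emph{Gross--Pitaevskii} equation
\begin{equation}\label{GP}
u_{xx}+(\mu-V(x))u-|u|^2u=0,\qquad V=V_1+iV_2.
\end{equation}
It is $\mathcal{PT}$-symmetric when $V_1$ is even and $V_2$ is odd.

2. A \emph{binary mixture} in a real trap $V(x)$ is described by
\begin{equation}\label{CGP}
\begin{aligned}
u_{1,xx}+(\mu_1-V)u_1-(\beta_{11}u_1^2+\beta_{12}u_2^2)u_1&=0,\\
u_{2,xx}+(\mu_2-V)u_2-(\beta_{12}u_1^2+\beta_{22}u_2^2)u_2&=0.
\end{aligned}
\end{equation}

3. A pumped resonator with normal dispersion leads to the stationary \emph{Lugiato--Lefever} equation
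\begin{equation}\label{LL}
\tfrac12u_{xx}+(1+i\gamma)u-|u|^2u=h.
\end{equation}

In real variables, all three take the form
\begin{equation}\label{main}
u_{xx}+A(x)u-N(u;x)+h(x)=0,\qquad u\in\R^n,
\end{equation}
where $A$ is a matrix and $N(\cdot\,;x)$ is a homogeneous cubic polynomial map. Fix $x_0$ and let $(X^-(z),X^+(z))$ be the maximal interval of existence of the solution with data $z=(u(x_0),u_x(x_0))\in\R^{2n}$.

Alfimov, Barashenkov, Fedotov, Smirnov and Zezyulin \cite{A19} proposed to search for all localised modes by locating the peaks of $|X^\pm|$. The procedure was developed further in \cite{A23}. The main theorem of \cite{A19} treats $N=B(u,u;x)u$, with $B$ a diagonal matrix of uniformly positive definite quadratic forms. It states that large outward-directed data blow up, and bounds the distance to the singularity. The authors asked whether the hypothesis on $B$ can be relaxed, and when $X^\pm$ are continuous, differentiable or monotonic.

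For scalar equations such questions were studied in \cite{AK,Kor}; in particular, \cite{Kor} proves continuous dependence of the end of the existence interval on the data. For systems, blow-up can be described through equilibria at infinity \cite{EG,Mat}. The closest work to ours is by Lessard, Matsue and Takayasu \cite{LMT}. They showed that the blow-up time is analytic \emph{along} the stable manifold of a hyperbolic non-resonant equilibrium at infinity. They also gave a computer-assisted example of singular behaviour across such a manifold. We know of no result giving the order of smoothness in the full space of data, where different blow-up regimes meet.

We first bring the theorem of \cite{A19} to its optimal form and deduce the continuity of $X^\pm$ (Propositions 1 and 2). This part uses the classical comparison argument of Keller and Osserman \cite{KO}, and may overlap in part with \cite{A23}, whose text we could not consult. The main results are Propositions 3 and 4. They give an explicit order of smoothness, and a necessary and sufficient condition for differentiability. No hyperbolicity or non-resonance is assumed.

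Section 2 contains the general statements. Sections 3--5 apply them to the three models, and Section 6 lists what remains open. The proofs are in the appendices.

\section{The position of the singularity}

We mostly speak of $X^+$. The reflection $x\to-x$ gives the corresponding results for $X^-$.

\subsection{Singular solutions: an example}

Take (\ref{CGP}) with $V=\mu_{1,2}=0$, $\beta_{11}=\beta_{22}=1$ and $\beta_{12}=3$. Both functions $U_\pm=u_1\pm u_2$ solve $U_{xx}=U^3$. The data $U_\pm(0)=C_\pm>0$, $U_{\pm,x}(0)=C_\pm^2/\sqrt2$ give
\[
U_\pm=\frac{\sqrt2}{\sqrt2/C_\pm-x},\qquad X^+=\frac{\sqrt2}{\max(C_+,C_-)}.
\]
So $X^+$ can have a corner under the hypotheses of \cite{A19}. We shall see that $\beta_{12}=3$ is exactly the coupling at which differentiability is lost, whatever the trap.

\subsection{Blow-up: sharp conditions}

Throughout, the coefficients of (\ref{main}) are continuous, and there are constants $a\in\R$, $b>0$, $H\ge0$ such that for all $x\in\R$ and $y\in\R^n$
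\begin{equation}\label{H}
(A(x)y,y)\le a|y|^2,\qquad (N(y;x),y)\ge b|y|^4,\qquad |h(x)|\le H.
\end{equation}
Statements about $X^+$ use this only for $x\ge x_0$. The hypotheses of \cite{A19} imply (\ref{H}) with $a=\alpha_1/2$, $b=\alpha_2/2$ and $H=\sqrt{H_0}$, in the notation of that paper. Put
\[
f(r)=br^3-ar-H,\qquad F(r)=\tfrac14br^4-\tfrac12ar^2-Hr,
\]
and let $R\ge0$ be the largest real root of $f$. Since $f(r)/r$ increases for $r>0$, the function $f$ is nonpositive on $[0,R]$, and positive and increasing on $(R,\infty)$. For $r\ge0$ define
\[
\sigma(r)=\operatorname{sgn}(R-r)\sqrt{2F(r)-2F(R)}.
\]

\medskip\noindent{\bf Proposition 1.} Let $r_0=|u(x_0)|>0$ and $p_0=(u(x_0),u_x(x_0))/r_0$.
\begin{itemize}
\item[(a)] Suppose that $p_0>\sigma(r_0)$. Then the solution of $w_{xx}=f(w)$, $w(x_0)=r_0$, $w_x(x_0)=p_0$ stays positive and blows up at a finite point $x_0+D(r_0,p_0)$. Moreover $X^+\le x_0+D$, and $|u|\ge w$ on $[x_0,X^+)$. For $p_0\ge0$,
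\begin{equation}\label{D}
D(r_0,p_0)=\int_{r_0}^\infty\frac{dr}{\sqrt{p_0^2+2F(r)-2F(r_0)}}.
\end{equation}
\item[(b)] Both the condition and the bound are optimal for every $a,b,H,r_0,p_0$. If $p_0>\sigma(r_0)$, some system satisfying (\ref{H}) has a solution with these $r_0,p_0$ and $X^+=x_0+D$. If $p_0\le\sigma(r_0)$, some such system has a solution with these $r_0,p_0$ and $X^+=\infty$.
\item[(c)] For any solution with $X^+<\infty$, we have $|u|\to\infty$ as $x\to X^+$, and $|u|_x>0$ near $X^+$.
\end{itemize}

The proof is in \ref{appA}. We add two remarks.

1. For outward data the condition $r_0>R$ suffices, and inward data are now covered too. As $r_0\to\infty$, the product $\sqrt b\,r_0D(r_0,0)$ tends to $\sqrt2\int_1^\infty(s^4-1)^{-1/2}ds\approx1.854$. The bound in \cite{A19} gives $\pi/\sqrt2\approx2.221$.

2. If $N=\nabla W$ for a quartic form $W$ with constant coefficients, the hypothesis on $N$ says that $W$ is positive definite. This cannot be weakened. Indeed, let $e$ minimise $W$ on the unit sphere, and let $W(e)\le0$, $A=0$, $h=0$. Then $u=w(x)e$ solves (\ref{main}) whenever $w_{xx}=4W(e)w^3$, and all these solutions are global.

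\subsection{Continuity and the numerical search}

Let $\mathcal K$ be the set of data whose solutions exist on all of $\R$. For $L>0$, let
\[
\mathcal K_L=\{z:\ X^+(z)\ge x_0+L,\ \ X^-(z)\le x_0-L\}.
\]

\medskip\noindent{\bf Proposition 2.} The maps $X^\pm:\R^{2n}\to[-\infty,\infty]$ are continuous. Solutions with data in $\mathcal K$ satisfy $|u|\le R$. Each $\mathcal K_L$ is a compact neighbourhood of $\mathcal K$, and every open set containing $\mathcal K$ contains $\mathcal K_L$ for large $L$.

\medskip
This is also proved in \ref{appA}. It justifies the premise of the search in both directions. Data close to those of a bounded solution have large $|X^\pm|$. Conversely, data for which both $|X^+|$ and $|X^-|$ are large are close to those of a bounded solution.

\subsection{Smoothness}

Call the nonlinearity \emph{gradient} if $N(y;x)=\nabla_yW(y;x)$ for a quartic form $W$. The matrix $A$ need not be symmetric, so all three models are of this kind. The set
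\[
\mathcal C(x)=\{c\ne0:\ N(c;x)=2c\}
\]
consists of the rescaled critical points of $W$ on the unit sphere, and is compact and nonempty. At $c\in\mathcal C(x)$, the Hessian $\nabla^2W$ has the eigenvector $c$ with eigenvalue $6$. We call its eigenvalues on $c^\perp$ \emph{transverse}.

Let $\Lambda(x)$ be the largest transverse eigenvalue over all $c\in\mathcal C(x)$; for $n=1$ set $\Lambda=2$. The second-order condition at a minimum of $W$ on the sphere gives $\Lambda\ge2$. Define
\begin{equation}\label{theta}
\kappa=\frac{\sqrt{1+4\Lambda}-3}{2}\ge0,\qquad \theta=\frac1\kappa\in(0,\infty].
\end{equation}
For non-integer $s$, the symbol $C^s$ denotes the usual H\"older class. Let $\Omega$ be the open set $\{z:X^+(z)<\infty\}$.

\medskip\noindent{\bf Proposition 3.} Let the coefficients of (\ref{main}) be $C^\infty$. In (b) and (c), let the nonlinearity be gradient.
\begin{itemize}
\item[(a)] $X^+$ is locally H\"older continuous on $\Omega$.
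\item[(b)] If $X^+(z_*)=X<\infty$ and $0<s<\theta(X)$, then $X^+$ is $C^s$ near $z_*$. If $\theta(X)>1$, then $\nabla X^+(z_*)\ne0$.
\item[(c)] Let $\theta=\theta(X)<2$, and let $x_0<X$ be close enough to $X$. Then there are $z_*,\zeta\in\R^{2n}$ and $K>0$ such that $X^+(z_*)=X$ and
\begin{equation}\label{cusp}
X^+(z_*+\eps\zeta)+X^+(z_*-\eps\zeta)-2X^+(z_*)=-(K+o(1))\eps^\theta,\qquad\eps\to+0.
\end{equation}
If $W$ is independent of $x$, then for every $x_0$ this holds with a suitable $X$.
\end{itemize}
In particular, if $W$ is independent of $x$, then $X^+\in C^1(\Omega)$ if and only if $\Lambda<6$.

\medskip
The proof occupies \ref{appB} and \ref{appC}. Three remarks explain the statement.

1. Formula (\ref{cusp}) excludes $C^s$ for every $s>\theta$. For $\theta\le1$ it also excludes differentiability at $z_*$. Since $\theta>1$ is equivalent to $\Lambda<6$, the last assertion follows from (b) and (c). Neither $A$ nor $h$ affects the exponent.

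2. The system $u_{xx}=N(u;X)$ has the solutions $c/(X-x)$. Their relative transverse perturbations grow at most like $(X-x)^{-\kappa}$, so $-\kappa$ is a Kovalevskaya exponent \cite{Yos}. A perturbation of size $\eps$ can become significant at distance $\eps^{1/\kappa}$ from the singularity. The substance of (c) is that the resulting shift of the singularity never cancels.

3. If $\Lambda(x)<6$ for all $x$, then $X^+$ has no finite local maximum in $\R^{2n}$. Every peak then belongs to a solution that exists on the whole half-line. A restriction of $X^+$ to a lower-dimensional slice may still have finite maxima.

\section{The $\mathcal{PT}$-symmetric Gross--Pitaevskii equation}

Let $V$ in (\ref{GP}) be smooth, with $V_1$ bounded below. Then $a=\mu-\inf V_1$, $b=1$ and $H=0$. For $a>0$ we have $R=\sqrt a$, and the blow-up condition reads
\[
|u|^2+\sqrt2\,|u|_x>a.
\]
It replaces the two conditions $|u|^2\ge3a/2$ and $|u|_x\ge0$ of \cite{A19}.

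Here $W=|y|^4/4$, the set $\mathcal C$ is the circle $|c|^2=2$, and $\Lambda=2$. Hence $X^\pm$ are $C^\infty$ and have no critical points where they are finite. The symmetry of $V$ is not needed.

\section{The coupled Gross--Pitaevskii equations}

Let $V$ in (\ref{CGP}) be smooth and bounded below. Now
\[
W=\tfrac14\left(\beta_{11}y_1^4+2\beta_{12}y_1^2y_2^2+\beta_{22}y_2^4\right).
\]
Condition (\ref{H}) holds exactly when $\beta_{11},\beta_{22}>0$ and $\beta_{12}>-\sqrt{\beta_{11}\beta_{22}}$. The hypothesis of \cite{A19} requires $\beta_{12}>0$.

The points of $\mathcal C$ on the axes have the transverse eigenvalues $2\beta_{12}/\beta_{11}$ and $2\beta_{12}/\beta_{22}$. Any other point satisfies
\[
\beta_{11}c_1^2+\beta_{12}c_2^2=\beta_{12}c_1^2+\beta_{22}c_2^2=2.
\]
Its Hessian has trace $12-2\beta_{12}|c|^2$, so its transverse eigenvalue is $6-2\beta_{12}|c|^2$. Such points exist whenever $\beta_{12}\le0$. Proposition 3 therefore gives
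\[
X^+\in C^1(\Omega)\iff 0<\beta_{12}<3\min(\beta_{11},\beta_{22}).
\]

We turn to the case scanned in \cite{A19}: $\beta_{11}=\beta_{22}=1$, $\beta_{12}=\beta$ and $\mu_1=\mu_2=\mu$. For $\beta>-1$,
\begin{equation}\label{thb}
\theta=\frac{2}{\sqrt{1+8\hat\beta}-3},\qquad \hat\beta=\max\Big(\beta,\frac{3-\beta}{1+\beta}\Big).
\end{equation}
We have $\theta<2$ exactly when $\beta\notin[9/23,15/8]$. The next result extends optimality into this interval. It also shows that the loss of smoothness occurs on the plane used in the scan. Up to a common factor, that plane is
\begin{equation}\label{plane}
u(x_0)=(C_1,C_2),\qquad u_x(x_0)=k_0\,(C_1,C_2),
\end{equation}
with a fixed real $k_0$.

\medskip\noindent{\bf Proposition 4.}
\begin{itemize}
\item[(a)] There is a set $\mathcal B\subset[9/23,15/8]$, independent of $V,\mu,x_0$ and with no accumulation point other than possibly $1$, with the following property. For all $\beta>-1$ outside $\mathcal B$, the number (\ref{thb}) equals $\sup\{s:X^+\in C^s_{\rm loc}(\Omega)\}$.
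\item[(b)] Let $\beta>15/8$. Suppose that for the data (\ref{plane}) with $C_1>0$ and $C_2=0$, the component $u_1$ stays positive and blows up. Then, for some $K>0$,
\[
X^+(C_1,C_2)=X^+(C_1,0)-(K+o(1))|C_2|^\theta,\qquad C_2\to0.
\]
\end{itemize}

The proof is in \ref{appD}. By Proposition 1, the hypothesis of (b) holds for all large $C_1$. For $\beta>3$ the graph of $X^+$ thus has a cusped ridge of finite height along the axis. The exponent is $1/2$ at $\beta=6$ and $1/3$ at $\beta=10$, both within the range explored in \cite{A19}. An unbounded slope in a scan therefore need not signal a nearby mode.

\section{The Lugiato--Lefever equation}

For (\ref{LL}) we have $a=b=2$ and $H=2|h|$. So $R$ is the largest root of $R^3-R=|h|$, for every $\gamma$. At $h=0.2$ this gives $R<1.09$. Outward data then blow up as soon as $|u|^2\ge1.19$, whereas the threshold in \cite{A19} exceeds $1.93$. All solitons, kinks and periodic waves satisfy $|u|\le R$.

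Again $\Lambda=2$. The function $X^-(\varphi)$ of \cite{A19} is the restriction of $X^-$ to a smooth curve of data. However intricate its dips are, it is $C^\infty$ wherever it is finite.

\section{Concluding remarks}

The blow-up criterion of \cite{A19} now has its optimal form. The question of continuity is answered for all systems satisfying (\ref{H}). The question of differentiability is answered for all of those with smooth coefficients and a gradient nonlinearity.

Three points remain open. For $\theta\ge2$ we have proved optimality only in the family of Proposition 4, and we do not know whether $\mathcal B$ is empty. We have not treated the endpoint $s=\theta$. For non-gradient nonlinearities we obtain H\"older continuity, but not its best exponent.

\appendix

\section{Proof of Propositions 1 and 2}\label{appA}

\emph{Proposition 1(a).} Put $r=|u|$. Where $r>0$, condition (\ref{H}) gives
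\[
r_{xx}=\frac{(u,u_{xx})}{r}+\frac{|u_x|^2-r_x^2}{r}\ge f(r).
\]

First let $r_0>R$. If $p_0\ge0$, then $w$ increases. If $\sigma(r_0)<p_0<0$, then $F(w)\ge F(r_0)-p_0^2/2>F(R)$. In both cases $\inf w>R$, so $w_{xx}$ is bounded below by a positive constant. Thus $w$ eventually increases, and it blows up because $F$ grows quartically. The difference $d=r-w$ has zero Cauchy data and satisfies $d_{xx}\ge m(x)d$, where $m=(f(r)-f(w))/(r-w)$ is continuous and nonnegative. The Cauchy function of $\partial_x^2-m$ is then nonnegative, so $d\ge0$.

Now let $r_0\le R$, so that $p_0>0$. While $r_x>0$, the quantity $r_x^2-2F(r)$ does not decrease. Therefore
\[
r_x^2\ge p_0^2+2F(r)-2F(r_0)\ge p_0^2-\sigma(r_0)^2>0,
\]
and $r_x$ stays positive. The function $w$ satisfies the first relation with equality. Separation of variables shows that $w$ blows up and that $r\ge w$. In both cases (\ref{D}) follows from the energy integral.

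\emph{Proposition 1(b).} Take a unit vector $e$, and $N=b|u|^2u$, $h=He$. For $A=aI$, the function $u=we$ is a solution, so the bound is attained.

If $p_0\le\sigma(r_0)$, put $d(x)=d_0e^{-k(x-x_0)}$, with $d_0=(\sigma(r_0)-p_0)/r_0$ and $k\ge1$. Let $\tilde w$ solve $\tilde w_x=\sigma(\tilde w)-d\tilde w$, $\tilde w(x_0)=r_0$. Since $\sigma\in C^1[0,\infty)$ and $\sigma\sigma'=f$,
\[
\tilde w_{xx}-f(\tilde w)=d\,\big[(k+d-\sigma'(\tilde w))\tilde w-\sigma(\tilde w)\big].
\]
For all $x\ge x_0$ we have $0<\tilde w\le\max(r_0,R)$. If $R>0$, then also $\tilde w\ge\min(r_0,R)e^{-d_0}$; if $R=0$, then $\sigma\le0$. In either case the bracket is nonnegative for large $k$. So $A=[a-(\tilde w_{xx}-f(\tilde w))/\tilde w]I$, continued as a constant for $x<x_0$, satisfies (\ref{H}). The required solution is $u=\tilde we$.

\emph{Proposition 1(c).} If $u$ were bounded on $[x_0,X^+)$, then $u_{xx}$ and $u_x$ would be bounded, and the solution would extend. So there is a point with $r>R$ and $r_x>0$. From that point on $r_{xx}>0$, and the claim follows.

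\emph{Proposition 2.} Lower semicontinuity of $X^+$ is a general property of differential equations, and gives continuity where $X^+=\infty$. Let $X^+(z_*)<\infty$ and $\eps>0$. By (\ref{D}) there is $M>R$ such that $D(r,p)<\eps$ for all $r\ge M$ and $p\ge0$. By Proposition 1(c), $r>M$ and $r_x>0$ at some $x_1<X^+(z_*)$. These inequalities persist for $z$ near $z_*$, so $X^+(z)<X^+(z_*)+\eps$. This proves continuity.

If $|u|>R$ at some point, Proposition 1 applies in at least one of the two directions. So global solutions satisfy $|u|\le R$. In the same way, taking $\eps=L/2$, solutions with data in $\mathcal K_L$ satisfy $|u|<M$ for $|x-x_0|\le L/2$. This bounds $u_{xx}$ on that interval, and hence $u_x(x_0)$. Thus $\mathcal K_L$ is bounded. By continuity it is closed and contains $\mathcal K$ in its interior. The compact sets $\mathcal K_L$ decrease to $\mathcal K$, which gives the last claim. $\blacksquare$

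\section{Proof of Proposition 3(a,b)}\label{appB}

We use coordinates of McGehee type \cite{McG}, in which the flow at infinity of a homogeneous potential is known to be gradient-like \cite{LI}. The covering argument in Step 3 is Fenichel's \cite{Fen}. Deriving smoothness from a ratio of rates, as in Step 4, is familiar from the theory of invariant graphs \cite{Sta}.

\medskip\emph{Step 1: a trapping region.} Where $|u|_x>0$, put
\[
\rho=\frac1{|u|},\qquad\omega=\frac u{|u|},\qquad q=\frac{u_x}{|u|^2},\qquad\nu=(q,\omega),
\]
and take $t=\ln|u|+{\rm const}$ as the independent variable. Then $Y=(x,\rho,\omega,q)$ satisfies
\begin{equation}\label{flow}
\dot x=\frac\rho\nu,\qquad\dot\rho=-\rho,\qquad\dot\omega=\frac q\nu-\omega,\qquad\dot q=\frac G\nu-2q,
\end{equation}
where $G=N(\omega;x)-\rho^2A(x)\omega-\rho^3h(x)$. We regard this as a smooth system $\dot Y=\F(Y)$ on $\{\nu>0\}\subset\R^{2n+2}$, with flow $\Phi_t$. The set $|\omega|=1$ is invariant, and on it
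\begin{equation}\label{nu}
\nu\dot\nu=(G,\omega)+|q|^2-3\nu^2.
\end{equation}

Fix $X$. Choose $\rho_0,G_0>0$ such that $(G,\omega)\ge b/2$ and $|G|\le G_0$ whenever $|x-X|\le1$, $0\le\rho\le\rho_0$ and $|\omega|=1$. Put $\nu_0=\sqrt{b/8}$ and $Q=G_0/\nu_0$. In this range,
\begin{equation}\label{ineq}
\nu\dot\nu\ge b/2-2\nu^2,\qquad\text{and}\qquad \frac{d|q|}{dt}\le Q-2|q|\ \text{ when }\nu\ge\nu_0.
\end{equation}
When $\nu\ge\nu_0$ we also have $|\dot x|\le-\dot\rho/\nu_0$. Hence, for $0\le\delta\le\delta_0=\min(1,\rho_0/\nu_0)$, the compact set
\[
\T_\delta=\{|\omega|=1,\ \ \nu\ge\nu_0,\ \ |q|\le Q,\ \ \rho\ge0,\ \ |x-X|+\rho/\nu_0\le\delta\}
\]
is forward invariant. Let $\delta>0$. By Proposition 1(c) and (\ref{ineq}), a solution that blows up at $X$ eventually lies in $\T_\delta$, with all inequalities strict. The solution through a point $Y\in\T_\delta$ with $\rho>0$ blows up at
\begin{equation}\label{rep}
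X^+=x+\rho\,\Psi(Y),\qquad\Psi(Y)=\int_0^\infty\frac{e^{-t}\,dt}{\nu(\Phi_tY)}.
\end{equation}

\emph{Step 2: the flow at infinity.} Let the nonlinearity be gradient, and put $E=|q|^2/2-W(\omega;x)$. From (\ref{flow}), (\ref{nu}) and $(N,\omega)=4W$ we obtain, on $\T_{\delta_0}$,
\begin{equation}\label{lyap}
\dot E=-4E+O(\rho),\qquad\frac d{dt}\Big(\frac{\nu^2}2-E\Big)=3|q-\nu\omega|^2+O(\rho).
\end{equation}
On $\T_0$ we have $x=X$ and $\rho=0$, so the error terms vanish. On the limit set of an orbit in $\T_0$ we therefore have $E=0$, $\nu={\rm const}$ and $q=\nu\omega$. It follows that every orbit in $\T_0$ approaches the compact set $\mathcal Z$ of equilibria in $\T_0$. These are the points
\[
Z=(X,0,\omega,\nu\omega),\qquad |\omega|=1,\qquad c=\omega/\nu\in\mathcal C(X).
\]

The Jacobian $J=\F'(Z)$ is block triangular. The variables $(x,\rho)$ contribute the eigenvalues $0$ and $-1$. The $(\omega,q)$ space is $J$-invariant and splits into invariant planes. One plane has the basis $(\omega,0),(0,\nu\omega)$. The others have the bases $(e,0),(0,\nu e)$, where $e\perp c$ is an eigenvector of $\nabla^2W(c;X)$ with eigenvalue $\lambda$. The respective blocks are
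\begin{equation}\label{blocks}
\begin{pmatrix}-2&0\\4&-4\end{pmatrix},\qquad\begin{pmatrix}-1&1\\\lambda&-2\end{pmatrix}.
\end{equation}
The second has the eigenvalues $(-3\pm\sqrt{1+4\lambda})/2$. So every eigenvalue of $J$ has real part at most $\kappa=\kappa(X)$.

\medskip\emph{Step 3: growth of derivatives.} We claim that for each $\eta>\kappa$ there is $\delta>0$ such that
\begin{equation}\label{growth}
\|\partial_Y^k\Phi_t(Y)\|\le C_ke^{k\eta t}\qquad(Y\in\T_\delta,\ t\ge0,\ k\ge1).
\end{equation}

Take $\kappa<\eta'<\eta$. Write $e^{TJ}$ as a Cauchy integral over a contour that lies to the left of $\eta'$ and encloses the spectra for all $Z\in\mathcal Z$. This gives one $T>0$ with $\|e^{TJ}\|<e^{\eta'T}$ for all $Z\in\mathcal Z$. Then $\|\partial_Y\Phi_T\|<e^{\eta'T}$ in a neighbourhood of $\mathcal Z$. The orbit of any $Y\in\T_0$ eventually stays in this neighbourhood. Hence there is $T_Y\ge1$ with
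\[
\|\partial_Y\Phi_{T_Y}(Y)\|<e^{\eta T_Y}.
\]
This inequality holds, with the same $T_Y$, on a neighbourhood of $Y$. Finitely many of these neighbourhoods cover $\T_0$, and so they cover $\T_\delta$ for small $\delta$. Cut an orbit in $\T_\delta$ into pieces of the corresponding lengths and a remainder of bounded length. The chain rule gives (\ref{growth}) for $k=1$.

For $k\ge2$, the derivative $\partial_Y^k\Phi_t$ solves the variational equation with a forcing term. That term is a sum of products of lower derivatives of total order $k$, with bounded coefficients. By induction it is $O(e^{k\eta t})$. The propagator from $\tau$ to $t$ is $\partial_Y\Phi_{t-\tau}(\Phi_\tau Y)=O(e^{\eta(t-\tau)})$. Since
\[
\int_0^te^{\eta(t-\tau)}e^{k\eta\tau}d\tau=O(e^{k\eta t}),
\]
the claim follows.

Without the gradient assumption, (\ref{growth}) still holds for every $\eta>\max_{\T_{\delta_0}}\|\F'\|$, by Gronwall's inequality and the same induction.

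\medskip\emph{Step 4: conclusion.} Let $X^+(z_*)=X$, and take $x_1<X$ close to $X$. The value $Y(z)$ of the solution at $x_1$ is a smooth map from a small closed ball about $z_*$ into $\T_\delta$. By (\ref{growth}), the function $z\mapsto1/\nu(\Phi_tY(z))$ has $C^k$ norm $O(e^{k\eta t})$ for each integer $k\ge0$. By interpolation, its $C^s$ norm is $O(e^{s\eta t})$. So (\ref{rep}) defines a $C^s$ function whenever $s\eta<1$. This proves (a) and the first claim of (b).

If $\kappa<1$, choose $\eta<1$. Then $\partial_x\Psi$ is bounded on $\T_\delta$. Regard (\ref{rep}) as a function of the starting point $x$ and the data $(u,u_x)$ there. Its partial derivative in $x$ is $1+O(\rho)$, which is nonzero close to the singularity. Its total derivative along a solution is zero. So its gradient in the data at $x_1$ is nonzero. The map from data at $x_0$ to data at $x_1$ is a local diffeomorphism, and hence $\nabla X^+(z_*)\ne0$. $\blacksquare$

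\section{Proof of Proposition 3(c)}\label{appC}

Let $\kappa=\kappa(X)>0$ and $\T=\T_{\delta_0}$. Let $Z$ be an equilibrium at which $\Lambda(X)$ is attained. By (\ref{blocks}), $\kappa$ is a semisimple eigenvalue of $J$, and all other eigenvalues have smaller real part. Its eigenvectors are
\begin{equation}\label{eig}
(0,0,e,(\kappa+1)\nu e),\qquad 0\ne e\perp c,\qquad\nabla^2W(c;X)e=\Lambda e.
\end{equation}
Thus $e^{t(J-\kappa)}$ converges to the spectral projection $\Pi$ as $t\to\infty$.

By Gronwall's inequality, solutions of $\dot y=(J+S(t))y$ satisfy
\begin{equation}\label{gron}
|y(t)|\le Ce^{\kappa(t-\tau)}\exp\Big(C\int_\tau^t\|S\|\Big)|y(\tau)|,\qquad t\ge\tau.
\end{equation}
If $\|S\|$ is integrable, variation of constants and dominated convergence give
\begin{equation}\label{v}
v:=\lim_{t\to\infty}e^{-\kappa t}y(t)=\Pi\Big(y(0)+\int_0^\infty e^{-\kappa t}S(t)y(t)\,dt\Big).
\end{equation}
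The variational equation along an orbit $Y$ in $\T$ has this form, with $\|S\|\le C|Y-Z|$. So does the equation for the difference of two orbits $Y,\tilde Y$ in $\T$, with $\|S\|\le C(|Y-Z|+|\tilde Y-Z|)$.

For even $m=2l$, write
\[
\Delta^m_\eps\phi=\sum_{j=-l}^l(-1)^{l-j}\binom{m}{l-j}\phi(j\eps).
\]

\medskip\noindent{\bf Lemma.} Let $Y_\eps$ be a smooth curve in $\T$ with $x=x_1$ and $\rho>0$. Let $\chi(\eps)$ be the blow-up point of the solution through $Y_\eps$. Suppose that $\Phi_tY_0\to Z$ exponentially, and that the limit (\ref{v}) for $y(t)=\partial_\eps\Phi_tY_\eps|_{\eps=0}$ is nonzero. Then there is a unique curve $P:\R\to\T_0$ with
\begin{equation}\label{P}
P(\xi)=Z+\xi v+O(\xi^2),\qquad\Phi_tP(\xi)=P(\xi e^{\kappa t}).
\end{equation}
Put $g(\xi)=1/\nu(P(\xi))$. For every even $m>\theta$,
\begin{equation}\label{Im}
\lim_{\eps\to+0}\eps^{-\theta}\Delta^m_\eps\chi=\theta\rho(Y_0)I_m,\qquad I_m=\int_0^\infty\xi^{-\theta-1}\Delta^m_\xi g\,d\xi.
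\end{equation}
If $\theta<2$, then $I_2<0$.

\medskip\emph{Proof.} Let $d(t)=|\Phi_tY_\eps-\Phi_tY_0|$. As long as $\int_0^td\le1$, estimate (\ref{gron}) gives $d(t)\le C_*|\eps|e^{\kappa t}$, and hence $\int_0^td\le C_*|\eps|e^{\kappa t}/\kappa$. By continuity, both bounds hold whenever $|\eps|e^{\kappa t}\le\xi_0:=\kappa/(2C_*)$. In this range $\int_0^t|\Phi_\tau Y_\eps-Z|\,d\tau$ is uniformly bounded. So the propagator of the variational equation is $O(e^{\kappa(t-\tau)})$, and the induction used for (\ref{growth}) gives
\begin{equation}\label{der}
|\partial_\eps^k\Phi_tY_\eps|\le C_ke^{k\kappa t}\qquad(|\eps|e^{\kappa t}\le\xi_0).
\end{equation}

Put $P_t(\xi)=\Phi_tY_{\xi e^{-\kappa t}}$. By (\ref{v}) and (\ref{der}), for $|\xi|\le\xi_0$,
\[
\limsup_{t\to\infty}|P_t(\xi)-Z-\xi v|\le C\xi^2.
\]
Moreover $P_t(\xi)=\Phi_TP_{t-T}(\xi e^{-\kappa T})$. Apply (\ref{gron}) to the difference of two such orbit segments of length $T$. This gives
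\[
\limsup_{t,t'\to\infty}|P_t(\xi)-P_{t'}(\xi)|\le Ce^{\kappa T}e^{-2\kappa T},
\]
with $C$ independent of $T$. So $P_t(\xi)$ converges for $|\xi|\le\xi_0$, and the identity for $P_t$ extends the convergence to all $\xi$. The limit $P$ satisfies (\ref{P}), and the same estimate proves uniqueness. On $P$ we have $\rho=0$. So $x$ is constant along its orbits, and equals $X$. Thus $P$ lies in $\T_0$.

By (\ref{rep}),
\[
\chi(\eps)=x_1+\int_0^\infty e^{-t}\phi_t(\eps)\,dt,\qquad\phi_t(\eps)=\frac{\rho(Y_\eps)}{\nu(\Phi_tY_\eps)}.
\]
The substitution $\xi=\eps e^{\kappa t}$ gives
\[
\eps^{-\theta}\Delta^m_\eps\chi=\theta\int_\eps^\infty\xi^{-\theta-1}\Delta^m_\eps\phi_t\,d\xi,\qquad t=\theta\ln(\xi/\eps).
\]
For fixed $\xi$, the difference $\Delta^m_\eps\phi_t$ tends to $\rho(Y_0)\Delta^m_\xi g$. By (\ref{der}) and the boundedness of $\phi_t$, its modulus is at most $C\min(1,\xi^m)$. Since $0<\theta<m$, dominated convergence proves (\ref{Im}).

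It remains to find the sign. By (\ref{lyap}), $E(P(\xi))=e^{-4t}E(P(\xi e^{-\kappa t}))$ for all $t\ge0$, so $E=0$ on $P$. The second identity in (\ref{lyap}) becomes $\nu\dot\nu=3|q-\nu\omega|^2$. Both branches of $P$ emanate from $Z$, so $g(\xi)\le g(0)$. Equality at some $\xi\ne0$ would force $q=\nu\omega$, and so $\dot\omega=0$, on the arc from $Z$ to $P(\xi)$. This contradicts (\ref{eig}) and (\ref{P}). Hence
\[
\Delta^2_\xi g=g(\xi)+g(-\xi)-2g(0)<0\qquad(\xi>0),
\]
and $I_2<0$. $\square$

\medskip
We now construct a curve to which the Lemma applies, for any $\kappa>0$. Restrict the flow to $|\omega|=1$. The strong stable manifold of $Z$ consists of orbits that tend to $Z$ exponentially. It is tangent to the sum of the generalised eigenspaces with negative real part. Since $\dot\rho=-\rho$, the linear functional $\rho$ vanishes on every generalised eigenspace except that of $-1$, and is nonzero on that one. So the manifold contains an orbit with $\rho>0$. This orbit is a solution $u_*$ of (\ref{main}) on some interval $[X-\ell,X)$, and it blows up at $X$. Take $x_0$ in this interval, and let $z_*$ be the data of $u_*$ at $x_0$.

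Let $Y_0$ be the point of this orbit at $x=x_1$, and fix an eigenvector $v_0$ of the form (\ref{eig}). As $x_1\to X$, we have $Y_0\to Z$ and $\int_0^\infty|\Phi_tY_0-Z|\,dt\to0$. We can also choose $y(0)$ tangent to $\{x=x_1,\ |\omega|=1\}$ at $Y_0$, with $y(0)\to v_0$. By (\ref{gron}) and (\ref{v}), $v\to v_0$. So $v\ne0$ for $x_1$ close to $X$.

The map $z\mapsto Y(z)$ into $\{x=x_1,\ |\omega|=1\}$ is a local diffeomorphism. Let $\zeta$ be the preimage of $y(0)$ under its derivative at $z_*$. The Lemma applies to $Y_\eps=Y(z_*+\eps\zeta)$. For $\theta<2$ and $m=2$ it gives (\ref{cusp}).

Finally, let $W$ be independent of $x$ and let $x_0$ be given. Keep $c$ fixed and let $X$ range over $[x_0,x_0+1]$. The matrix $J$ does not depend on $X$, and the nonlinear terms of $\F$ at $Z$ are bounded uniformly in $C^2$. The local strong stable manifolds therefore have a uniform size, and all of them reach a common level $\rho=\rho_1>0$. By (\ref{rep}), $\ell$ can then be chosen independent of $X$. Any $X$ with $0<X-x_0<\min(\ell,1)$ will do. $\blacksquare$

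\section{Proof of Proposition 4}\label{appD}

For $\beta=1$ we have $\theta=\infty$, and Proposition 3(b) applies. A rotation of $(u_1,u_2)$ by $\pi/4$, followed by a dilation, replaces $\beta$ by $(3-\beta)/(1+\beta)$. So it suffices to treat $\beta>1$. Then $\Lambda=2\beta$ is attained at the equilibrium $Z$ with $\omega=(1,0)$ and $\nu^2=1/2$.

\medskip\emph{Part (a).} The eigenspace (\ref{eig}) is one-dimensional. Rescaling $v$ multiplies $I_m$ by a positive number, so we normalise $e=(0,1)$. Since $P$ lies in $\rho=0$, the integral $I_m$ depends on $\beta$ alone. It is defined when $\theta<m$, that is, for
\[
\beta>\beta_m=\tfrac12(1+1/m)(2+1/m).
\]
If $X^+$ is $C^s$ with $\theta<s\le m$, then $\Delta^m_\eps\chi=O(\eps^s)$ on the curve constructed in \ref{appC}. By (\ref{Im}) this forces $I_m=0$. Now $I_2<0$ for $\beta>\beta_2=15/8$, and $\beta_m\to1$. It is therefore enough to show that the zeros of each $I_m$ do not accumulate in $(\beta_m,\infty)$.

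We first prove that $I_m$ is analytic. Fix $\beta_*>\beta_m$, and work in the variables $(\omega,q)\in\mathbb C^4$ with $\rho=0$. By (\ref{P}),
\begin{equation}\label{ode}
\kappa\xi P'(\xi)=\F(P(\xi)).
\end{equation}
As in the parameterisation method \cite{CFL}, seek $P=Z+\xi v+\sum_{k\ge2}p_k\xi^k$. The matrices $(k\kappa-J)^{-1}$, $k\ge2$, are holomorphic and uniformly bounded for complex $\beta$ near $\beta_*$. For small $\xi_1$, equation (\ref{ode}) is therefore a contraction problem in the norm $\sum|p_k|\xi_1^k$. Its solution is holomorphic in $(\xi,\beta)$ near $(0,\beta_*)$. For real $\beta$ it is the curve of the Lemma, by the uniqueness estimate given there.

At $\beta=\beta_*$ the set $\mathcal Z$ is finite. So each branch of $P$ tends to an equilibrium, at which $\nu^2>1/2$. Such an equilibrium is diagonal, $|\omega_1|=|\omega_2|$, and has $\lambda=2(3-\beta)/(1+\beta)<2$. By (\ref{blocks}) it is a hyperbolic sink. A small ball about it in $\mathbb C^4$, in an adapted norm, is then trapping for $\F/\kappa$ for all complex $\beta$ near $\beta_*$. Continue $P$ along real $\xi$ by (\ref{ode}). For $\beta$ close to $\beta_*$, each branch enters its ball at a fixed finite $\xi$ and stays there. Hence $g(\xi)$ is holomorphic in $\beta$, and $|\Delta^m_\xi g|\le C\min(1,\xi^m)$ uniformly. So $I_m$ is holomorphic near $\beta_*$.

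For $m=2l$ we have $\Delta^m_\xi=\sum_{j=1}^l(-1)^{l-j}\binom{m}{l-j}\Delta^2_{j\xi}$. When $\theta<2$, this gives
\[
I_m=I_2\sum_{j=1}^l(-1)^{l-j}\binom{m}{l-j}j^\theta.
\]
Here $I_2<0$, and the functions $j^\theta$ are linearly independent on $0<\theta<2$. So $I_m$ is not identically zero, and (a) follows.

\medskip\emph{Part (b).} Along the solution with $C_2=0$ we have $\omega=(1,0)$, $q=\nu\omega$ and $E=\nu^2/2-1/4$. By (\ref{lyap}), $E=O(e^{-t})$, so the orbit tends to $Z$ exponentially. Take $\eps=C_2$, and let $Y_\eps$ be the corresponding point at some $x_1$ close to the singularity.

By the symmetry $u_2\to-u_2$, the variation $y(t)$ has only $\omega_2$ and $q_2$ components. They solve a planar system whose matrix is an integrable perturbation of a constant matrix with eigenvalues $\kappa$ and $-3-\kappa$. By Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL}, it has a basis of solutions asymptotic to $e^{\kappa t}$ and $e^{-(3+\kappa)t}$ times the eigenvectors. So $v=0$ would imply $y(t)\to0$.

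The $\omega_2$ component of $y$ is $\psi/u_1$, where $\psi=\partial u_2/\partial C_2$ at $C_2=0$. This function solves $\psi_{xx}=(V-\mu+\beta u_1^2)\psi$, and hence
\[
\big(u_1^2(\psi/u_1)_x\big)_x=(\beta-1)u_1^3\psi.
\]
By (\ref{plane}), $\psi/u_1$ is positive at $x_0$ and has zero derivative there. The identity shows that it increases up to the singularity. Thus $y(t)\not\to0$, and $v\ne0$.

Since $\beta>15/8$, we have $\theta<2$, and the Lemma applies with $m=2$. As $X^+$ is even in $C_2$, this proves (b). $\blacksquare$

\end{document}
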